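\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{\bf The Diameter of Axial Transportation Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the order of growth of the diameter of axial $3$-way transportation polytopes. We prove that the graph of an $l\times m\times n$ axial polytope has diameter at most $\frac{50}{3}(l+m+n-3)$; the best previous bound was quadratic. We also prove that the Hirsch bound $l+m+n-2$, whose analogue holds for $2$-way tables, fails for these polytopes, and by a constant factor for all large cubical sizes. This disproves a conjecture of De Loera, Kim, Onn and Santos. For $d$-way axial polytopes we obtain a bound that is linear in the side lengths and cubic in $d$.
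\end{abstract}

\section{Introduction}

This paper is about the number of pivots needed to pass between two vertices of a transportation polytope with three or more indices. These polytopes are the feasible regions of multi-index transportation problems, and their integer points are the contingency tables with prescribed one-dimensional sums (see \cite{DK,YKK} for surveys).

Given non-negative vectors $x\in\R^l$, $y\in\R^m$ and $z\in\R^n$ with the same sum, the \emph{axial $3$-way transportation polytope} $T_{x,y,z}$ consists of the non-negative $l\times m\times n$ tables $(a_{i,j,k})$ with
\[
\sum_{j,k}a_{i,j,k}=x_i,\qquad \sum_{i,k}a_{i,j,k}=y_j,\qquad \sum_{i,j}a_{i,j,k}=z_k
\qquad\text{for all } i,j,k.
\]
It is \emph{non-degenerate} if it is simple and has dimension $lmn-(l+m+n-2)$. Axial $d$-way polytopes are defined in the same way. The \emph{diameter} of a polytope is the largest distance between two vertices in its graph.

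De Loera, Kim, Onn and Santos \cite{DKOS} bounded the diameter of $T_{x,y,z}$ by $2(l+m+n-3)^2$. To our knowledge this has not been improved since. Our main result is a linear bound:

\begin{theorem}\label{thm:main}
Every $l\times m\times n$ axial transportation polytope has diameter at most
\[
18(l-1)+18(m-1)+14(n-1).
\]
Taking $n$ to be the largest side, the diameter is at most $\frac{50}{3}(l+m+n-3)$.
\end{theorem}

For classical $m\times n$ transportation polytopes the first linear bound, $8(m+n-2)$, is due to Brightwell, van den Heuvel and Stougie \cite{BvHS}. Hurkens lowered the constant (see \cite{DK}), and Borgwardt, De Loera and Finhold \cite{BDF} reached $m+n-1$ by proving that these polytopes satisfy the \emph{Hirsch bound}: their diameter is at most the number of facets minus the dimension.

A non-degenerate $T_{x,y,z}$ has at most $lmn$ facets, so the Hirsch bound would give it diameter at most $l+m+n-2$. This is the natural candidate for the sharp form of Theorem~\ref{thm:main}. It is false:

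\begin{theorem}\label{thm:lower}
There is a constant $K$ such that, for all $l,m,n\ge2$, some non-degenerate $l\times m\times n$ axial transportation polytope with rational marginals has diameter at least
\[
l+m+n-2+\left\lfloor\frac{\min\{l,m,n\}-2}{K}\right\rfloor .
\]
In particular, the Hirsch bound fails in every size with $l,m,n\ge K+2$.
\end{theorem}

The method behind Theorem~\ref{thm:main} also applies to more indices. The closing remark of \cite{DKOS} sketches a bound that is polynomial for each fixed $d$. Ours is linear for each fixed $d$, and polynomial when $d$ varies:

\begin{theorem}\label{thm:dway}
For $d\ge 2$, every $n_1\times\dots\times n_d$ axial transportation polytope has diameter at most $8d^3\sum_{t=1}^d(n_t-1)$.
\end{theorem}

We end the introduction by relating these results to earlier work. Santos \cite{San} showed that the Hirsch bound fails for general polytopes, and smaller examples are in \cite{MSW}. A disproof of the polynomial version of the Hirsch conjecture has recently been reported by OpenAI (see the account in \cite{CW}); we make no use of it.

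\begin{enumerate}
\item De Loera and Onn \cite{DO} proved that every rational polytope is a face of an axial $3$-way polytope. This does not imply Theorem~\ref{thm:lower}, since a short path between two vertices of a face may leave the face. In Section~\ref{sec:lower} we give a different encoding, in which the two vertices have disjoint supports of full size, so that a path of Hirsch length cannot leave the face. The reduction to disjoint supports is in the spirit of the $d$-step theorem of Klee and Walkup \cite{KW}. Passing from one counterexample to a constant-factor violation follows the pattern of \cite[Section 6]{San}.

\item The second conjecture at the end of Section 2 of \cite{DKOS} says that the diameter of a non-degenerate axial polytope with $l,m,n\ge3$ equals its number of facets minus its dimension. Theorem~\ref{thm:lower} disproves it.

\item Our upper bounds shrink the table one slice at a time, after pivoting both vertices until they agree on that slice. This is the strategy of \cite{BvHS} and \cite{DKOS}, and the two exchanges in Lemma~\ref{lem:clear3} come from \cite[Section 4]{DKOS}. There the slices are taken in a fixed order, and each may cost linearly many pivots. The new ingredient is a rule for choosing the slices, based on both vertices and on the marginals, under which the average cost is constant.
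\end{enumerate}

Theorems~\ref{thm:main} and~\ref{thm:lower} do not determine the best constant. For large $n\times n\times n$ tables they place the ratio of the maximum diameter to $3n-2$ between a constant larger than $1$ and $50/3$. Our value of $K$ is very large.

\section{Vertices, pivots and faces}\label{sec:prelim}

Let $V_1,\dots,V_d$ be disjoint sets of sizes $n_1,\dots,n_d$, with union $V$. The elements of $V_t$ are the \emph{nodes} in \emph{direction} $t$. A \emph{cell} is a tuple $\alpha=(\alpha_1,\dots,\alpha_d)\in V_1\times\dots\times V_d$. We say that $\alpha$ goes \emph{through} the nodes $\alpha_t$, and we call their incidence vector $a_\alpha\in\R^V$ the \emph{column} of $\alpha$. The axial polytope with marginals $b\in\R^V$ is
\[
T_b=\Big\{x\ge0:\ \sum_\alpha x_\alpha a_\alpha=b\Big\}.
\]
The columns span the space $L$ of vectors having the same sum on each $V_t$. Its dimension is
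\[
N=n_1+\dots+n_d-d+1 .
\]
A \emph{basis} is a set of $N$ cells with independent columns. The polytope $T_b$ is non-empty exactly when $b\in L$ and $b\ge0$.

We call $b\in L$ \emph{generic} if it is not in the span of fewer than $N$ columns, and we call $T_b$ generic if it is moreover non-empty. In a generic $T_b$ all marginals are positive, because the cells avoiding a given node do not span $L$. Also, the support of each vertex is a basis, so $T_b$ is non-degenerate. Two vertices are adjacent exactly when their supports differ by the exchange of one cell. The following reduction is standard (see \cite{DKOS,YKK}).

\begin{lemma}\label{lem:generic}
For every non-empty $T_b$ there is a generic $T_{b'}$ of the same size whose diameter is at least that of $T_b$.
\end{lemma}

\begin{proof}
Let $b'=b+\eta g$, where $g\ge0$ is generic and $\eta>0$ is small. Then $b'$ is generic, and each basis that is feasible for $b'$ is feasible for $b$. This gives a map from the vertices of $T_{b'}$ to those of $T_b$. Adjacent vertices go to equal or adjacent ones, since $N+1$ cells of rank $N$ support a face of dimension at most one. The map is onto. Indeed, given a vertex $x$ of $T_b$, take a linear function minimized only at $x$. An optimal basis for $b'$ has non-negative reduced costs, so it is also optimal for $b$ and yields $x$.
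\end{proof}

A \emph{relation} is a non-zero real table $z$ with $\sum z_\alpha a_\alpha=0$. Let $u$ be a vertex of a generic $T_b$. For each cell $\epsilon\notin\supp u$ there is a unique relation $g^\epsilon$ supported on $\supp u\cup\{\epsilon\}$ with $g^\epsilon_\epsilon=1$. Moving from $u$ in the direction $g^\epsilon$ leads along an edge to another vertex. This \emph{pivot} \emph{inserts} $\epsilon$ and \emph{removes} exactly one cell, at which $g^\epsilon$ is negative.

\begin{lemma}\label{lem:pivot}
Let $u$ be a vertex of a generic $T_b$, and let $z$ be a relation whose negative entries all lie in $\supp u$. Call a cell $\epsilon$ \emph{missing} if $z_\epsilon>0$ and $\epsilon\notin\supp u$. Then some cell is missing, and:
\begin{enumerate}
\item If only one cell is missing, inserting it removes a cell at which $z$ is negative.
\item If $\alpha\in\supp u$ and $z_\alpha>0$, some missing cell can be inserted without removing $\alpha$.
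\end{enumerate}
\end{lemma}

\begin{proof}
As $\supp u$ is a basis, $z=\sum z_\epsilon g^\epsilon$, the sum being over the missing cells. So there is at least one of them. In part 1, $z$ is a positive multiple of $g^\epsilon$. In part 2, $g^\epsilon_\alpha>0$ for some missing $\epsilon$.
\end{proof}

\begin{lemma}\label{lem:face}
Let $T_b$ be generic with $N>1$, and let $\alpha$ be a cell. Let $k$ be a direction in which $b(\alpha_k)$ is smallest, and put $\mu=b(\alpha_k)$. Then $n_k\ge2$, and $b(\alpha_t)>\mu$ for $t\ne k$. The equation $x_\alpha=\mu$ defines a face of $T_b$. Deleting the cells through $\alpha_k$ identifies this face with the generic polytope $T_{b'}$ on the nodes $V\setminus\{\alpha_k\}$ with marginals $b'=b-\mu a_\alpha$.
\end{lemma}

\begin{proof}
Some direction has two nodes, so $\mu$ is less than the total sum of a table, and hence $n_k\ge2$. The inequality $x_\alpha\le\mu$ is valid, and equality forces all other cells through $\alpha_k$ to vanish. So the face is $T_{b'}$, which is non-empty since $b'\ge0$. If $b'$ were in the span of fewer than $N-1$ columns, then $b$ would be in the span of fewer than $N$. Thus $T_{b'}$ is generic, and in particular $b'(\alpha_t)>0$ for $t\neq k$.
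\end{proof}

\begin{example}\label{ex:cube}
Consider a $2\times2\times2$ table, with the nodes in each direction numbered $0$ and $1$. Call a cell \emph{even} or \emph{odd} according to the sum of its three numbers. Here $N=4$. The four even cells form a basis, and so do the four odd ones. The two sets of columns have the same sum, namely $2$ at every node. Hence generic marginals near this vector give a polytope having two vertices with disjoint supports.
\end{example}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

In this section $d=3$. The proof has two steps:
\begin{itemize}
\item One axial polytope has two vertices with disjoint supports at distance more than $N$.
\item When many copies of it are placed in one table, an extra pivot can help in at most three of them.
\end{itemize}

\subsection{A first counterexample}

We use one outside result. Matschke, Santos and Weibel \cite{MSW}, refining \cite{San}, constructed a simple polytope $Q$ of dimension $20$ with $40$ facets and with two vertices at distance $21$. Since $Q$ is simple we may take it to be rational. Using the slacks of the facets as coordinates, we write
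\[
Q=\{y\ge0: Ay=q\},
\]
where $A$ is an integer matrix with $r=20$ independent rows and with columns $A_j$. Every vertex has exactly $r$ positive coordinates, and there are two vertices $y^0,y^1$ at distance more than $r$. Let $I_0$ and $I_1$ be their supports. These properties, and the boundedness of $Q$, survive small changes of $q$.

Choose $R\ge1$ so that the box $S=\{-R,\dots,R\}^r$ contains all the $A_j$. Let each of $V_1,V_2,V_3$ be a copy of $S\times\{0,1\}$, so that the table has side $n_0=2|S|$. Let $\varphi:\R^V\to\R^r$ be the linear map sending the unit vector of a node $(s,i)$ to $s$. The \emph{label} of a cell $\alpha=((s,i),(s',i'),(s'',i''))$ is $\varphi(a_\alpha)=s+s'+s''$, and its \emph{parity} is that of $i+i'+i''$. Every unit vector of $\R^r$ is a label, so the space $Z=L\cap\ker\varphi$ has dimension $N-r$. Let $E_0$ and $E_1$ be the sets of even and of odd cells with label zero.

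\begin{lemma}\label{lem:span}
The columns of $E_0$ span $Z$, the columns of $E_1$ span $Z$, and the two sets of columns have the same sum.
\end{lemma}

\begin{proof}
The cells over each triple $(s,s',s'')$ with sum zero form a $2\times2\times2$ table. By Example~\ref{ex:cube}, the columns of $E_0$ and of $E_1$ have the same span and the same sum. It remains to show that a linear functional on $\R^V$ that vanishes on the columns of $E_0\cup E_1$ vanishes on $Z$.

Let $f_t(s,i)$ be its coefficient at the node $(s,i)$ of $V_t$. Every ordering of $(s,-s,0)$ has sum zero, and the second coordinates of the three nodes can be chosen freely. So $f_t(s,i)=f_t(s)$ does not depend on $i$. Since $f_1(0)+f_2(0)+f_3(0)=0$, subtracting $f_t(0)$ from each $f_t$ does not change the functional on $L$, and we may assume $f_t(0)=0$. Then $f_t(s)=-f_{t'}(-s)$ whenever $t\ne t'$, so $f_1,f_2,f_3$ are one and the same odd function $f$. It satisfies $f(s+s')=f(s)+f(s')$ whenever $s,s',s+s'\in S$. Every point of $S$ is reached from $0$ by unit steps inside $S$, so $f$ is the restriction of a linear function $\ell$ on $\R^r$. On $L$ our functional therefore equals $\ell\circ\varphi$, which vanishes on $Z$.
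\end{proof}

\begin{proposition}\label{prop:first}
Some generic $n_0\times n_0\times n_0$ axial polytope has two vertices with disjoint supports at distance more than $N=3n_0-2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:span}, the cones generated by the columns of $E_0$ and of $E_1$ have a common interior point in $Z$. Choose such a point $w$ lying in no proper subspace of $Z$ that is spanned by columns. By Carath\'eodory's theorem, for $i=0,1$ there is a set $F_i\subseteq E_i$ whose columns form a basis of $Z$ in which $w$ has positive coordinates.

For $j\in I_i$ define the cell
\[
\kappa_i(j)=\big((A_j,i),(0,0),(0,0)\big),
\]
whose label is $A_j$. The vectors $A_j$ with $j\in I_i$ form a basis of $\R^r$. Hence $U_0=F_0\cup\kappa_0(I_0)$ and $U_1=F_1\cup\kappa_1(I_1)$ are bases of the table, and they are disjoint.

After a small change of $q$, there is a generic $h\in L$ with $\varphi(h)=q$. Put
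\[
b=h+\tau w,\qquad\text{with $\tau$ large.}
\]
A subspace not containing $h$ contains $b$ for at most one value of $\tau$, so $b$ is generic. Express $b$ in the basis $U_i$. Applying $\varphi$ shows that the coordinates on $\kappa_i(I_i)$ are the positive entries of $y^i$. The coordinates on $F_i$ are positive because $\tau$ is large. So $U_i$ is the support of a vertex $u_i$ of $T_b$.

Suppose that some path from $u_0$ to $u_1$ has at most $N$ edges. Each of the $N$ cells of $U_1$ must be inserted, so the path inserts each of them once and inserts nothing else. Every vertex $x$ on it is therefore supported on $U_0\cup U_1$. Define a vector $y(x)$ by
\[
y(x)_j=\sum_{i:\ j\in I_i}x_{\kappa_i(j)} .
\]
Then $Ay(x)=\varphi(b)=q$, so $y(x)\in Q$. We claim that $y(x)$ is a vertex of $Q$.

Since $Q$ is bounded, the entries of $x$ outside $F_0\cup F_1$ are bounded independently of $\tau$. Thus
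\[
\sum_{\beta\in F_0\cup F_1}x_\beta a_\beta=\tau w+O(1).
\]
The vector $w$ has positive distance from each of the finitely many proper subspaces of $Z$ spanned by columns. So, for $\tau$ large, the columns of $\supp x\cap(F_0\cup F_1)$ span $Z$, and there are exactly $N-r$ of them. The other $r$ columns of $\supp x$ are independent modulo $Z$, that is, their labels are independent. This proves the claim.

The count also shows that a pivot inserting a cell of $F_1$ removes a cell of $F_0\cup F_1$, and so leaves the vertex $y(x)$ unchanged. Each of the other $r$ pivots exchanges at most one element of the support of $y(x)$. We obtain a path from $y^0$ to $y^1$ in $Q$ with at most $r$ edges, a contradiction.
\end{proof}

\subsection{Many copies in one table}

Let $T_{b^0}$, $u_0$ and $u_1$ be as in Proposition~\ref{prop:first}, let $U_i=\supp u_i$, and put $N_0=3n_0-2$. Since $b^0$ is generic, all marginals close enough to it have the same feasible bases and define the same graph.

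\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k=\lfloor(\min\{l,m,n\}-2)/n_0\rfloor$. In each direction of the $l\times m\times n$ table select two \emph{base} nodes, numbered $0$ and $1$, and $k$ disjoint groups of $n_0$ further nodes. Call the remaining nodes \emph{spare}. The base nodes form a $2\times2\times2$ table. The $c$-th groups of the three directions form an $n_0\times n_0\times n_0$ table, the $c$-th \emph{block}. A cell \emph{meets} a block if it goes through one of the block's nodes.

Let $\Lambda$ consist of the spare nodes together with, for each block, one of its nodes in direction $1$ and one in direction $2$. For $\nu\in\Lambda$ and $i\in\{0,1\}$, the \emph{link} $\sigma_i(\nu)$ is the cell through $\nu$ and through the base node $i$ in the other two directions. Let $B_i$ consist of the four base cells of parity $i$, a copy of $U_i$ in each block, and the links $\sigma_i(\Lambda)$. The sets $B_0$ and $B_1$ are disjoint, and each has
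\[
4+kN_0+2k+(l+m+n-6-3kn_0)=l+m+n-2=N
\]
cells. We use the following observation twice.

\medskip\noindent
$(*)$ \emph{Suppose that, in a real table, the only non-zero cells meeting a certain block are its own cells and its four links. Then the marginals of the restriction to the block are a fixed linear function of the marginals of the whole table.}
\medskip

\noindent
Indeed, if $\nu\in\Lambda$ is the block's node in direction $t\in\{1,2\}$, then the two links through $\nu$ add up to the total marginal of the block's group in direction $t$ minus that of its group in direction $3$.

It follows that $B_i$ is a basis. A table supported on $B_i$ with zero marginals vanishes on the links, by this formula and because each spare node lies in a single cell of $B_i$. It then vanishes on the blocks, and finally on the base.

Consider the table equal to $1$ on the even base cells, to $u_0$ on each block, and to a small $\eta>0$ on $\sigma_0(\Lambda)$. Each $a_{\sigma_0(\nu)}-a_{\sigma_1(\nu)}$ is a difference of two base columns. By Example~\ref{ex:cube}, the same marginals are therefore attained by a table equal to $1+O(\eta)$ on the odd base cells, to $u_1$ on each block, and to $\eta$ on $\sigma_1(\Lambda)$. Let $b$ be a generic rational vector very close to these marginals. Then $B_0$ and $B_1$ are the supports of two vertices of $T_b$, and the block marginals given by $(*)$ are close to $b^0$.

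Take a path from the first of these vertices to the second. For each cell of $B_1$ mark the last pivot that inserts it. This marks $N$ pivots; let $s$ be the number of unmarked ones. A cell meets at most three blocks. So if $3s<k$, there is a block that is met by no cell inserted in an unmarked pivot.

Then $(*)$ applies to this block at every vertex of the path. The restrictions to the block lie in one fixed generic polytope with the same graph as $T_{b^0}$. They have independent supports, so they are vertices of it. The restriction changes only when a cell of the block is inserted, and then it moves to an adjacent vertex. This happens $N_0$ times, contradicting Proposition~\ref{prop:first}. Hence the path has $N+s\ge N+k/3$ edges, and the theorem holds with $K=3n_0$.
\end{proof}

\section{The diameter of axial transportation polytopes}\label{sec:upper}

By Lemma~\ref{lem:generic} we may assume that $T_b$ is generic. Let $u$ and $v$ be two of its vertices. Given a cell $\alpha$, let $k$ and $\mu=b(\alpha_k)$ be as in Lemma~\ref{lem:face}. We say that $\alpha$ is \emph{cleared} at a vertex $x$ if $x_\alpha=\mu$, that is, if $\alpha$ is the only cell of $\supp x$ through $\alpha_k$.

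Our path is built in $N-1$ \emph{rounds}. In each round we choose a cell $\alpha$ and pivot from $u$ and from $v$ to vertices $u'$ and $v'$ at which $\alpha$ is cleared. We then regard $u'$ and $v'$ as vertices of the smaller polytope $T_{b'}$ of Lemma~\ref{lem:face} and repeat. When $N=1$ the two vertices coincide. The node $\alpha_k$ is deleted in the round, so direction $t$ plays the role of $k$ in exactly $n_t-1$ rounds.

Fix positive weights $c_1,\dots,c_d$. For a cell $\beta$ let $H(\beta)=\{t:\beta_t=\alpha_t\}$, and for a vertex $x$ let
\[
\omega(x)=\sum_{\beta\in\supp x\setminus\{\alpha\}}\ \sum_{t\in H(\beta)}c_t .
\]
We shall see that the number of pivots in a round is controlled by the \emph{drop}
\[
\Delta=\tfrac12\big(\omega(u)-\omega(u')\big)+\tfrac12\big(\omega(v)-\omega(v')\big).
\]
A single drop can be of order $N$. We first show how to choose $\alpha$ so that the drops are bounded on average.

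\subsection{Choosing the cell}

Fix a number $\lambda\ge c_1+\dots+c_d$. Let $\deg_u(\nu)$ be the number of cells of $\supp u$ through the node $\nu$, and let $\deg(\nu)=\frac12(\deg_u(\nu)+\deg_v(\nu))$. Let $p(\nu)$ be $b(\nu)$ divided by the total sum of a table in $T_b$. Define the \emph{score} of a node $\nu\in V_t$ by
\[
s(\nu)=c_t\deg(\nu)-w_t\,p(\nu),\qquad\text{where}\quad w_t=c_tN-\lambda n_t .
\]
Over $V_t$ the degrees add up to $N$ and the numbers $p(\nu)$ add up to $1$. So the average score in each direction is exactly $\lambda$. Our rule is:
\begin{center}
\emph{In each direction $t$, let $\alpha_t$ be a node of minimum score.}
\end{center}
In particular $s(\alpha_t)\le\lambda$. The rule favors small degrees. It also favors small marginals in a direction with many nodes, where $w_t<0$, and large marginals in a direction with few nodes. Define the \emph{credit}
\[
\Phi=\sum_{t=1}^d\Big(\lambda-\min_{\nu\in V_t}s(\nu)\Big).
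\]
Each summand is non-negative, and $\Phi=0$ when $N=1$.

\begin{lemma}\label{lem:credit}
Let $\alpha$ be chosen by this rule, and let $u',v'$ be any vertices at which $\alpha$ is cleared. Let $\Phi'$ be the credit of $u',v'$ as vertices of $T_{b'}$. Then
\[
\Delta\le\Phi'-\Phi+\lambda+\sum_{t\ne k}c_t .
\]
\end{lemma}

\begin{proof}
Primes refer to $T_{b'}$. Put $p_t=p(\alpha_t)$ and $p'_t=(p_t-p_k)/(1-p_k)$. Then $p'_k=0$, and for $t\ne k$ we have $p'_t=p'(\alpha_t)$ and $w'_t=w_t-c_t$. Since $\omega$ does not count $\alpha$, and $\alpha$ is not a cell of the smaller table,
\begin{align*}
\sum_t s(\alpha_t)&\ \ge\ \tfrac12\big(\omega(u)+\omega(v)\big)-\sum_t w_tp_t,\\
\sum_{t\ne k}s'(\alpha_t)&\ =\ \tfrac12\big(\omega(u')+\omega(v')\big)-\sum_{t\ne k}(w_t-c_t)p'_t .
\end{align*}
Moreover $\Phi=\sum_t(\lambda-s(\alpha_t))$ and $\Phi'\ge\sum_{t\ne k}(\lambda-s'(\alpha_t))$. Combining these four facts,
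\[
\Delta\le\Phi'-\Phi+\lambda+\sum_{t\ne k}c_tp'_t+\sum_t w_t(p_t-p'_t).
\]
As $p'_t\le1$, it is enough to show that the last sum is at most zero.

The definition of $p'_t$ gives $p_t-p'_t=p_k(1-p'_t)$. In particular $0\le p'_t\le p_t$, and the last sum equals
\[
p_k\Big(\sum_t w_t-\sum_{t\ne k}w_tp'_t\Big).
\]
On the one hand,
\[
\sum_t w_t=N\sum_t c_t-\lambda(N+d-1)\le-\lambda(d-1).
\]
On the other hand, $-w_tp'_t\le\lambda$ for each of the $d-1$ directions $t\neq k$. This is clear if $w_t\ge0$, and otherwise $-w_tp'_t\le-w_tp_t\le s(\alpha_t)\le\lambda$.
\end{proof}

\begin{corollary}\label{cor:sum}
Let $e_1,\dots,e_d$ be constants. Suppose that in every round the cell chosen by the rule can be cleared, from $u$ and from $v$ together, in at most $2(\Delta+e_k)$ pivots. Then the diameter is at most
\[
2\sum_{k=1}^d(n_k-1)\Big(e_k+\lambda+\sum_{t\ne k}c_t\Big).
\]
\end{corollary}

\begin{proof}
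Add the inequalities of Lemma~\ref{lem:credit} over all rounds. The credits telescope, the first is non-negative, and the last is zero.
\end{proof}

\begin{example}
Let $d=2$, $c_1=c_2=1$ and $\lambda=2$. One pivot inserts $\alpha=(i,j)$. Until $\alpha$ is cleared, the support contains further cells $(i,j')$ and $(i',j)$. Inserting $(i',j')$ removes one of them and lowers $\omega$ by one. So Corollary~\ref{cor:sum} applies with $e_1=e_2=1$. It gives $8(m+n-2)$, which is exactly the bound of \cite{BvHS}.
\end{example}

\subsection{Three-way tables}

We now take $d=3$ and $(c_1,c_2,c_3)=(1,1,2)$.

\begin{lemma}\label{lem:clear3}
For every vertex $u$ and every cell $\alpha$, there is a path from $u$ to a vertex $u'$ at which $\alpha$ is cleared, with at most $\omega(u)-\omega(u')+3-c_k$ edges.
\end{lemma}

\begin{proof}
If $\alpha$ is not in the support, we spend one pivot to insert it. This does not increase $\omega$. No later pivot will remove $\alpha$, and we stop as soon as $\alpha$ is cleared. Until then the entry at $\alpha$ is smaller than all three marginals $b(\alpha_t)$, so each node $\alpha_t$ lies in a support cell other than $\alpha$. There are two phases.

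\medskip\noindent
\emph{Phase 1: some support cell $\beta$ has $|H(\beta)|=2$.} Take a support cell $\gamma\ne\alpha$ through the node of $\alpha$ that $\beta$ avoids. Let $\delta_t=\gamma_t$ for $t\in H(\beta)$, and $\delta_t=\beta_t$ in the remaining direction. Then
\[
a_\alpha+a_\delta-a_\beta-a_\gamma=0,
\]
and $H(\delta)=H(\beta)\cap H(\gamma)$ is a proper subset of both $H(\beta)$ and $H(\gamma)$. By Lemma~\ref{lem:pivot}, the cell $\delta$ is missing, and inserting it removes $\beta$ or $\gamma$. So each pivot of this phase lowers $\omega$ by at least one.

\medskip\noindent
\emph{Phase 2: every support cell $\beta\neq\alpha$ has $|H(\beta)|\le1$.} We only insert cells with $H=\emptyset$, so this condition persists. Choose support cells $\beta^1,\beta^2,\beta^3$ with $H(\beta^t)=\{t\}$, and put
\[
\epsilon^1=(\beta^3_1,\beta^1_2,\beta^1_3),\qquad \epsilon^2=(\beta^2_1,\beta^3_2,\beta^2_3).
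\]
These two cells, which may coincide, have $H=\emptyset$, and
\[
a_\alpha+a_{\epsilon^1}+a_{\epsilon^2}-a_{\beta^1}-a_{\beta^2}-a_{\beta^3}=0 .
\]
Let $j\in\{1,2\}$ be the number of missing cells of this relation. By Lemma~\ref{lem:pivot} we can insert one of them without removing $\alpha$. If this pivot removes some $\beta^t$ and does not clear $\alpha$, we replace $\beta^t$ by another support cell with $H=\{t\}$, keep the other two, and recompute $\epsilon^1$ and $\epsilon^2$. If it removes no $\beta^t$, we keep all three. Then we repeat.

Every pivot that does not clear $\alpha$ lowers $\omega+j$ by at least one:
\begin{itemize}
\item Let $j=2$. If some $\beta^t$ is removed, then $\omega$ drops by at least one, and $j$ cannot grow. Otherwise $j$ becomes $1$, and $\omega$ does not grow.
\item Let $j=1$. Then some $\beta^t$ is removed, and both $\epsilon^1$ and $\epsilon^2$ are in the new support. If $t\in\{1,2\}$, then $\omega$ drops by one. The cell $\epsilon^{3-t}$ does not depend on $\beta^t$, so $j$ is still $1$. If $t=3$, then $\omega$ drops by two, and $j$ grows by at most one.
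\end{itemize}
So the phase ends. Its last pivot clears $\alpha$, hence removes $\beta^k$ and lowers $\omega$ by $c_k$. Let $\omega_0$ be the value of $\omega$ at the start of the phase. The quantity $\omega+j$ starts at no more than $\omega_0+2$, and just before the last pivot it is at least $\omega(u')+c_k+1$. The phase therefore has at most $\omega_0-\omega(u')+2-c_k$ pivots. This also holds if the phase is empty, because $c_k\le2$. Adding the first pivot and those of Phase 1 gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\lambda=4$. By Lemma~\ref{lem:clear3}, applied to $u$ and to $v$, Corollary~\ref{cor:sum} holds with $e_k=3-c_k$. The quantity $e_k+\lambda+\sum_{t\ne k}c_t=11-2c_k$ equals $9$, $9$ and $7$ for $k=1,2,3$. So the diameter is at most $18(l-1)+18(m-1)+14(n-1)$. If $n$ is the largest side, then $n-1\ge\frac13(l+m+n-3)$, and this is at most $(18-\frac43)(l+m+n-3)$.
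\end{proof}

\subsection{Tables with more indices}

Finally let $d\ge2$ be arbitrary and take $c_1=\dots=c_d=1$. We now move the cells through $\alpha_k$ towards $\alpha$ one coordinate at a time.

\begin{lemma}\label{lem:cleard}
For every vertex $u$ and every cell $\alpha$, there is a path from $u$ to a vertex $u'$ at which $\alpha$ is cleared, with at most $\omega(u)-\omega(u')+d(d-1)\deg_u(\alpha_k)$ edges.
\end{lemma}

\begin{proof}
With $\beta$ ranging over the current support, let
\[
X=\sum_{\beta_k\ne\alpha_k}|H(\beta)|,\qquad Y=\sum_{\beta_k=\alpha_k}\big(d-|H(\beta)|\big).
\]
At the start $X\le\omega(u)$ and $Y\le(d-1)\deg_u(\alpha_k)$. When $Y=0$ the cell $\alpha$ is cleared and $X=\omega$. It thus suffices to show that, if $Y>0$, we can lower $Y$ by a sequence of at most $X_{\rm before}-X_{\rm after}+d$ pivots.

Take a support cell $\beta\ne\alpha$ through $\alpha_k$ and a direction $t\notin H(\beta)$. Let $\beta'$ be $\beta$ with its $t$-th node replaced by $\alpha_t$. Insert $\beta'$ if it is not in the support; this does not increase $X$. Then repeat the following step as long as $\beta$ is in the support.

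Since $b(\alpha_t)>b(\alpha_k)$, some support cell $\gamma$ goes through $\alpha_t$ and not through $\alpha_k$. Let $\gamma'$ be $\gamma$ with its $t$-th node replaced by $\beta_t$. The four cells are distinct, and $a_{\beta'}+a_{\gamma'}-a_\beta-a_\gamma=0$. By Lemma~\ref{lem:pivot}, the cell $\gamma'$ is missing, and inserting it removes $\gamma$ or $\beta$. In the first case $X$ drops by one. In the second, $X$ grows by $|H(\gamma')|\le d-2$ and the sequence ends.

All pivots of the sequence except possibly the first and the last lower $X$ by one. So there are at most $2+(X_{\rm before}-X_{\rm after})+(d-2)$ of them. The cell $\beta$ has been removed, and no cell through $\alpha_k$ other than $\beta'$ has been inserted. Hence $Y$ has dropped.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dway}]
Take $\lambda=2d$. We claim that $\deg(\alpha_k)\le4d$ in every round. Let $t$ be a direction with the most nodes. Then $dn_t\ge N$, so $w_t\le-N$, and
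\[
Np(\alpha_k)\le Np(\alpha_t)\le s(\alpha_t)\le2d .
\]
Since $w_k\le N$, we get $\deg(\alpha_k)=s(\alpha_k)+w_kp(\alpha_k)\le4d$, as claimed. By Lemma~\ref{lem:cleard}, Corollary~\ref{cor:sum} holds with $e_k=4d^2(d-1)$. The theorem follows from $4d^2(d-1)+2d+(d-1)\le4d^3$.
\end{proof}

\noindent{\bf Remark:}
Our paths insert cells that lie in neither of the two given supports, so they may leave the smallest face containing their ends. The upper bounds therefore say nothing about the diameters of faces, and do not pass to arbitrary polytopes through the universality theorem of \cite{DO}.

\end{document}
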